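\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\env}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Inf}{Inf}

\title{Reaching a Correct Majority in Sparse Social Networks\\ without Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study asynchronous majority dynamics, a model of social learning due to Feldman, Immorlica, Lucier and Weinberg. Each individual has a private signal that is correct with probability $1/2+\delta$, and repeatedly announces the majority opinion of her neighbors. Earlier guarantees on the final outcome rely on expansion, on growing degrees, or on special topologies such as cycles and certain trees. We show that sparse random networks need none of these. Suppose that ties form independently with arbitrary probabilities, that expected degrees are bounded below, that no one person supplies a noticeable share of anyone's expected ties, and that very large hubs together supply only a small share. Then for every $\delta>0$, with high probability, the process terminates with at least a $1/2+\delta-o(1)$ fraction of the population correct. This covers $G(n,c/n)$ for every $c>0$, block models with arbitrarily weak links between communities, and Chung--Lu graphs with any power-law exponent above $2$. The guarantee holds within each large community, withstands a small share of adversarial individuals, and extends to synchronous updates.
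\end{abstract}

\section{Introduction}

People who settle a factual question by consulting their friends give up independence in exchange for agreement. Before anyone speaks, a vote would almost certainly be right, as long as each person is slightly more likely to be right than wrong. After a long discussion most opinions are copies of copies, and a vote may reflect only the few who spoke first. Which outcome occurs depends on who listens to whom.

Feldman, Immorlica, Lucier and Weinberg \cite{FILW} proposed a simple model of this situation. Every individual has an independent signal, correct with probability $1/2+\delta$, and initially nobody has stated an opinion. At each step a random individual announces the majority of the opinions currently stated by her neighbors, using her signal to break ties. They asked whether the structure of large social networks keeps this process from going wrong. They proved that bounded-degree graphs with strong enough expansion reach a correct consensus, and they conjectured that sparsity without expansion should still give a correct \emph{majority}.

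The second question is the relevant one for the standard sparse models of social networks. These have constant average degree, and often heavy-tailed degrees and loosely connected communities. Small groups in them hold on to a wrong opinion forever, so there is no consensus to analyze. A correct final majority was established for the cycle \cite{FILW} and for preferential attachment trees and balanced trees \cite{BIMW}. Mohan and Pra{\l}at \cite{MP} treated $G(n,p)$ above the connectivity threshold, where consensus does occur. Among the cases they left open are the giant component below that threshold, Chung--Lu graphs, and networks with communities.

The difficulty lies in the long run. On a bounded-degree graph, a correct majority forms after linearly many steps, because distant opinions are still nearly independent \cite{FILW}. But the process continues well beyond that point, and a disturbance that starts at a few nodes has time to cross the whole network. Expansion excludes such a late cascade by pushing the majority all the way to consensus. We exclude it for a broad class of random networks in which both opinions survive.

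\medskip
\noindent{\bf Theorem (Informal):} Let each tie $uv$ be present independently with probability $p_{uv}$. Suppose that expected degrees are bounded below, that no node supplies more than an $o(1/\log n)$ share of the expected ties of any other, and that nodes of very large expected degree together supply only a small share. Then for every $\delta>0$, with probability $1-o(1)$, the process terminates with at least a $1/2+\delta-o(1)$ fraction of the nodes correct.
\medskip

Beyond these conditions the matrix $(p_{uv})$ is arbitrary. It need not be symmetric under any permutation of the nodes, it need not converge to a limit, and it may have arbitrarily sparse cuts. In particular, the conjecture of \cite{FILW} holds in the following random form: bounded \emph{expected} degrees give a correct majority whenever they are also bounded below and all $p_{uv}$ are $o(1/\log n)$. To our knowledge the result is new even for $G(n,c/n)$ with $c>1$ and small $\delta$.

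We prove the same bound inside any prescribed large group of nodes, and in the giant component of $G(n,c/n)$. It continues to hold if an adversary controls individuals who supply a small constant share of everyone's ties. Appendix~\ref{sec:other} extends it to synchronous majority dynamics. All of these are statements about random networks; they do not decide the conjecture for an individual graph of bounded degree.

\paragraph*{Our Techniques}
We never follow the process through time. The expected final fraction of correct nodes is at least $1/2+\delta$ on every graph \cite{MNT}, so a correct outcome has probability bounded away from zero. We show that the outcome has a \emph{sharp threshold} in the accuracy of the signals. A slight gain in accuracy then raises this probability to $1-o(1)$.

If the threshold were coarse, then at some accuracy only boundedly many signals would be pivotal on average. This alone is no contradiction, since on the complete graph exactly one signal is pivotal. Our main step shows that in a sparse random network, the number of pivotal signals also controls the total influence of the \emph{edges}. The effect of an edge lies between the effects of giving its endpoints a permanently correct neighbor and a permanently incorrect one. Such a permanent neighbor can be imitated by a pendant path of two nodes, whose opinion is set by their own signals. So wherever an edge matters, a small change to the graph makes a signal matter.

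The outcome is therefore a function of edges and signals with bounded total influence. By a theorem of Bourgain \cite{Bourgain}, fixing a bounded number of these variables must change its probability noticeably. This is impossible, because a bounded set of nodes acts on the rest of the network only through randomly placed neighbors, and their effect is lost in the noise.

Hubs and very early announcements need separate care, since a pendant pair cannot imitate a neighbor until it has itself spoken. We hand these problematic nodes to an adversary, and show that the damage is repaid by an arbitrarily small gain in accuracy.

\subsection{Related Work}

Information cascades were first studied for Bayesian agents \cite{Banerjee,BHW}. For repeated averaging, Golub and Jackson \cite{GJ} show that a society learns exactly when the influence of its most influential member vanishes. Our hypotheses are in a similar spirit, but concern only the probabilities of direct ties.

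In the asynchronous model, the theorem of \cite{FILW} requires bounded degree and nontrivial normalized eigenvalues of absolute value at most $\delta/6$. The same paper shows that bounded average degree alone does not give a correct majority. Bahrani, Immorlica, Mohan and Weinberg \cite{BIMW} handle their trees by proving that most nodes stop changing early. Mohan and Pra{\l}at \cite{MP} prove correct consensus on $G(n,p)$ when $np-\log n\to\infty$ and $p\to0$, and show that cascades occur for constant $p$.

The closest work in method is that of Mossel, Neeman and Tamuz \cite{MNT} on synchronous dynamics. Building on Kalai \cite{Kalai}, they use a sharp threshold theorem to obtain a correct majority at all times on graphs whose automorphism orbits are all large. We take from them both this general strategy and the bound on the expectation. In their setting symmetry makes every influence small. A typical inhomogeneous random graph has no useful symmetry, and the complete graph shows that symmetry does not suffice in the asynchronous model. Tamuz and Tessler \cite{TT} ask when the truth can be recovered from the final state by any method, and give positive answers for classes of slowly growing graphs. Most other results for synchronous dynamics on binomial random graphs concern unanimity at growing degree; see \cite{BCOTT,GS,Zehmakan}.

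Three further ingredients have known origins. Proving a sharp threshold by excluding local obstructions is the method of Friedgut and Bourgain \cite{Friedgut,Bourgain}. Comparing two derivatives through a local modification is due to Aizenman and Grimmett \cite{AG}. Our pendant pairs are a variant of the blocking pairs used for the cycle in \cite{FILW}.

\section{Model and Preliminaries}
\label{sec:prelim}

The network is a graph $G=(V,E)$ with $n$ nodes. Red is the correct opinion, and we write $\text{red}=+1$, $\text{blue}=-1$ and $\text{uncolored}=0$. Each node $v$ has an independent signal $X(v)\in\{\pm1\}$, which is red with a probability that we call the \emph{accuracy}. Our interest is in accuracy $1/2+\delta$, for a fixed $\delta\in(0,1/2)$. All nodes start uncolored, and each has an independent Poisson clock of rate one. When the clock of $v$ rings, $v$ takes the color
\[
C(v)=\sign\Big(\sum_{u\sim v}C(u)+\tfrac12X(v)\Big).
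\]
The successive nodes to ring are independent and uniform, so this is the process of \cite{FILW} run in continuous time.

It is useful to give nodes \emph{phantom neighbors}, whose colors never change. A \emph{field} is a function $h:V\to\mathbb Z$, where $h(v)$ counts the red phantom neighbors of $v$ minus the blue ones. In the process with field $h$, we add $h(v)$ inside the sign above. We also allow other starting colors. We write $\one_u$ for the field that is $1$ at $u$ and $0$ elsewhere.

With any field, the process stabilizes provided that every clock rings infinitely often. Indeed, the bounded potential $-\sum_{uv\in E}C(u)C(v)-\sum_v(h(v)+X(v)/2)C(v)$ drops by at least $1/2$ at each change of color.

\begin{lemma}\label{lem:compare}
Fix the ring times.
\begin{enumerate}
\item[(a)] Raising signals, starting colors or the field can only raise the color of each node at each time.
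\item[(b)] Let $G'$ be obtained from $G$ by deleting nodes and edges, so that each remaining node $v$ loses at most $m(v)$ edges. Then the color of a remaining node in $G$ with field $h$ always lies between its colors in $G'$ with fields $h-m$ and $h+m$. This holds whatever colors the deleted nodes display.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts follow by induction over the rings, since the update rule is monotone. For (b), note that the lost edges contribute a number in $[-m(v),m(v)]$ to the sum seen by $v$.
\end{proof}

We now define our networks. For each $n$, let $(p_{uv})$ be a symmetric matrix of probabilities with zero diagonal. Let $G$ contain each edge $uv$ with probability $p_{uv}$, independently of the other edges, the signals and the clocks. Write
\[
w_u=\sum_v p_{uv},\qquad P(u,A)=\frac1{w_u}\sum_{v\in A}p_{uv}.
\]
Thus $w_u$ is the expected degree of $u$, and $P(u,A)$ is the \emph{share} of its expected ties supplied by the set $A$.

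\begin{definition}[Diffuse Networks]
The random network $G$ is \emph{diffuse} if the following hold.
\begin{enumerate}
\item[(D1)] There is a constant $w_*\in(0,1]$ such that $w_u\ge w_*$ for all $u$.
\item[(D2)] For every $\eta>0$ there is a constant $\Lambda$ such that $P(u,\{v:w_v>\Lambda\})\le\eta$ for all $u$ and all large $n$.
\item[(D3)] $\eps:=\max_{u,v}p_{uv}/w_u=o(1/\log n)$.
\end{enumerate}
\end{definition}

Diffuse networks are sparse. Taking $\eta=1/2$ in (D2) gives $\sum_uw_u\le2\sum_{v:w_v\le\Lambda}w_v\le2\Lambda n$.

We use two results on Boolean functions. The first is also the starting point of \cite{FILW}.

\begin{theorem}[\cite{MNT}]\label{thm:mnt}
Let $g:\{\pm1\}^n\to\{\pm1\}$ be odd and monotone. If its inputs are independently $+1$ with probability $\rho\ge1/2$, then $\Pr[g=+1]\ge\rho$.
\end{theorem}

For a fixed graph and fixed ring times, the final color of a node is an odd monotone function of the signals. So Theorem~\ref{thm:mnt} applies to it.

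For a function $f$ of independent coordinates, let $\Inf_i(f)=\E[\Var_i f]$, where $\Var_i$ is the variance over coordinate $i$ with the others held fixed.

\begin{theorem}[Bourgain \cite{Bourgain}; see {\cite[Section 10.5]{OD}}]\label{thm:bourgain}
For all $K,\alpha>0$ there are $k,\beta>0$ with the following property. Let $f$ be a $\{0,1\}$-valued function on a finite product of finite probability spaces, with $\sum_i\Inf_i(f)\le K$ and $\Var f\ge\alpha$. Then there are a set $T$ of at most $k$ coordinates and values $x_T$ for them such that $|\E[f\mid x_T]-\E f|\ge\beta$.\footnote{The statement in \cite{OD} has identical coordinate spaces and $\alpha=.01$, with constants that do not depend on the space. To allow different spaces, let each coordinate be a copy of their product and ignore the unused components. To allow smaller $\alpha$, assume $\E f\le1/2$ and apply the theorem to the OR of $m=\lceil1/(2\E f)\rceil\le1/\alpha$ independent copies of $f$. This has variance at least $3/16$ and total influence at most $mK$. A restriction that moves its mean by $\beta$ moves the mean of some copy by at least $\beta/m$.}
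\end{theorem}

We also need a standard concentration bound (compare \cite{GLSS}).

\begin{lemma}\label{lem:conc}
Let $Y_v\in[0,1]$ be functions of independent random variables, each of which affects at most two of the $Y_v$. If $0\le c_v\le c$ and $\sum_vc_v\le1$, then
\[
\Pr\Big[\Big|\sum_vc_v(Y_v-\E Y_v)\Big|>s\Big]\le2e^{-s^2/c}.
\]
\end{lemma}

\begin{proof}
Finner's inequality \cite{Finner} gives $\E\prod_vF_v\le\prod_v(\E F_v^2)^{1/2}$ for nonnegative functions $F_v$ with this pattern of dependence. Take $F_v=e^{tc_v(Y_v-\E Y_v)}$. By Hoeffding's lemma the right side is at most $e^{t^2c/4}$. Now apply Markov's inequality with $t=\pm2s/c$.
\end{proof}

We call a quantity \emph{negligible} if it is $n^{-\omega(1)}$. With $c_v=p_{uv}/w_u$ and $s$ fixed, (D3) makes the bound of Lemma~\ref{lem:conc} negligible. We may therefore apply it to all $u$ simultaneously.

\section{Examples}
\label{sec:examples}

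Before the proof, we check our hypotheses on some familiar networks and describe the small structure that drives the argument.

\paragraph{Bounded Expected Degrees}
If all $w_u$ lie between two positive constants and $\max p_{uv}=o(1/\log n)$, then $G$ is diffuse. This includes $G(n,c/n)$. It includes block models with bounded expected degrees and with communities of size $\omega(\log n)$, however weakly these are joined. It also includes the graph obtained from \emph{any} $d$-regular graph with $d=\omega(\log n)$ by keeping each edge with probability $c/d$.

\paragraph{Power Laws}
Let $p_{uv}=\min\{1,\kappa_{uv}a_ua_v/A\}$ for $u\ne v$, where $A=\sum_va_v$ and the symmetric affinities $\kappa_{uv}$ lie between two positive constants. Constant affinities give the Chung--Lu model \cite{CL}, and varying ones add communities. Take $a_v=(n/v)^{1/(b-1)}$ for $v=1,\dots,n$, which gives a power law with exponent $b>2$. Then $A=\Theta(n)$, and $\max a_v$ is polynomially smaller than $n$. A constant fraction of $A$ comes from nodes with bounded $a_v$, and for these nodes the minimum with $1$ is inactive. Hence $w_u=\Theta(a_u)$ and $p_{uv}/w_u=O(a_v/n)$, uniformly in $u$ and $v$. Since $n^{-1}\sum_{v:a_v>\Lambda}a_v=O(\Lambda^{2-b})$, the network is diffuse.

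\paragraph{Complete Graphs}
The complete graph satisfies (D1) and (D3). On it everyone copies the first announcement, which is wrong with probability $1/2-\delta$. So (D2) cannot be dropped.

\paragraph{Pendant Pairs}
Say that $(a,b)$ is \emph{pendant at $u$} if the only edges meeting $\{a,b\}$ are $ua$ and $ab$, and $h(a)=h(b)=0$.

\begin{claim}\label{claim:pair}
Suppose that $(a,b)$ is pendant at $u$ and $X(a)=X(b)=x$. If one of $a,b$ rings while the other has color $x$, then it takes color $x$. In particular, once both have color $x$, they keep it forever.
\end{claim}

\begin{proof}
Node $b$ takes the sign of $3x/2$, and node $a$ takes the sign of $3x/2+C(u)$.
\end{proof}

Blue pendant pairs are one reason that sparse networks fail to reach consensus. For us they are a resource: to $u$, such a pair looks like a phantom neighbor whose color is chosen by the signals.

\section{Sparsity and Correctness}
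\label{sec:main}

\begin{theorem}\label{thm:main}
Let $G$ be diffuse, and fix $\delta\in(0,1/2)$ and $\gamma>0$. Let $Q=Q_n$ be a deterministic set of nodes with $|Q|\to\infty$ and $\sum_{u\in Q}w_u=O(|Q|)$, for example $Q=V$.
\begin{enumerate}
\item[(a)] With probability $1-o(1)$, the process terminates with at least $(1/2+\delta-\gamma)|Q|$ red nodes in $Q$.
\item[(b)] There is a constant $\eta>0$ with the following property. Let $B=B_n$ be a deterministic set, disjoint from $Q$, with $P(u,B)\le\eta$ for all $u$. Then with probability $1-o(1)$, whatever the nodes of $B$ announce and whenever they do so, at least $(1/2+\delta-\gamma)|Q|$ nodes of $Q$ are red from some time on.
\end{enumerate}
\end{theorem}

The fraction $1/2+\delta$ is the best possible over the class, since for small $c$ almost all nodes of $G(n,c/n)$ are isolated. The next result shows that small components are not what produces the majority.

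\begin{corollary}\label{cor:giant}
For every $c>1$ and $\delta\in(0,1/2)$, with probability $1-o(1)$ the process terminates with at least a $1/2+\delta-o(1)$ fraction of the giant component of $G(n,c/n)$ red.
\end{corollary}

Part (a) of the theorem is the case $B=\emptyset$ of part (b). We prove (b) with $3\gamma$ in place of $\gamma$, and assume $\gamma<\delta$. Put $\rho_1=1/2+\delta$ and $\rho_0=\rho_1-\gamma$. Let $R$ be the number of nodes of $Q$ that are eventually always red at accuracy $\rho_1$, minimized over the behaviors of $B$. Let $\widetilde R$ be the final number of red nodes of $Q$ at accuracy $\rho_0$ when all nodes follow the rule.

The proof has three steps. In Section~\ref{sec:reduce} we replace the problematic nodes by phantom neighbors. This gives a family of models, indexed by $\theta\in[0,1]$, that bounds $\widetilde R$ from above at $\theta=0$ and bounds $R$ from below at $\theta=1$. As $\theta$ grows, the signals improve while the phantom neighbors turn from red to blue. In Section~\ref{sec:trade} we show that the first effect outweighs the second. In Section~\ref{sec:sharp} we show that the family has a sharp threshold.

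\subsection{Removing Hubs and Early Announcements}
\label{sec:reduce}

We first choose constants, in the following order. Throughout, $n$ is large in terms of all of them.
\begin{itemize}
\item Take $\Lambda_0\ge1$ such that $P(u,\{v:w_v>\Lambda_0\})\le1/4$ for all $u$. Set
\[
\iota=e^{-3\Lambda_0},\qquad c_0=\iota^2w_*/300,\qquad \xi=\gamma c_0(1/2-\delta)/8.
\]
\item Take $\Lambda_1\ge\Lambda_0$ such that $P(u,\{v:w_v>\Lambda_1\})\le\xi/8$ for all $u$. Set
\[
\tau=\min\{\gamma/4,\ \xi/(32\Lambda_1)\},\qquad\eta=\xi\tau/16.
\]
\item Take $\Lambda\ge\Lambda_1$ such that $P(u,\{v:w_v>\Lambda\})\le\eta$ for all $u$, and such that at most $\gamma|Q|/2$ nodes of $Q$ have $w_v>\Lambda$.
\end{itemize}
It matters that $\xi$ is chosen before $\tau$. We will discard a share $\xi\tau$ of each node's ties, and the nodes affected will have pendant pairs available at the much larger relative rate $c_0\tau$.

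Let $H=B\cup\{v:w_v>\Lambda\}$. Let $S$ be the set of nodes outside $H$ that ring during $[0,\tau]$, and let $L=V\setminus(S\cup H)$. A node of $S$ is a \emph{seed} if it rings exactly once in $[0,3\tau]$ and has no neighbor in $S\cup H$. Write $Z$ for the set of seeds. We retain the nodes of $W=L\cup Z$ and discard those of $D=V\setminus W$.

The \emph{environment} $\env$ consists of all the clocks, together with the subgraph induced on $S\cup H$. It determines the sets above. Given $\env$, the signals and the edges with an endpoint in $L$ are still independent, with their original distributions.

Call $v$ \emph{light} if $w_v\le\Lambda_0$ and $v\notin B$. The light nodes have share at least $1/2$ for every $u$. Our pendant pairs will be drawn from three classes:
\begin{align*}
A_1&=\{\text{light seeds that ring exactly once in }[0,1]\},\\
A_2&=\{\text{light nodes whose first ring is in }(\tau,1]\},\\
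A_3&=\{\text{light nodes whose first ring is in }(\tau,3\tau]\}.
\end{align*}
Note that $A_1\subseteq Z$ and $A_3\subseteq A_2\subseteq L$. We call $\env$ \emph{good} if $|Q\cap D|\le\gamma|Q|$ and, for all $u\in V$,
\begin{equation}\label{eq:good}
P(u,D)\le\xi\tau,\qquad P(u,A_1)\ge\tau/8,\qquad P(u,A_2)\ge1/8,\qquad P(u,A_3)\ge\tau/8.
\end{equation}

\begin{lemma}\label{lem:good}
The environment is good with probability $1-o(1)$.
\end{lemma}

\begin{proof}
We have $P(u,H)\le2\eta=\xi\tau/8$. By Lemma~\ref{lem:conc} applied to the clocks, with probability $1-o(1)$ we also have $P(u,S)\le2\tau$ for all $u$. A node of $S\setminus Z$ is of at least one of three kinds.
\begin{itemize}
\item It has $w_v>\Lambda_1$. The expected share of such nodes is at most $\xi\tau/8$.
\item It rings at least twice in $[0,3\tau]$. The expected share is at most $(3\tau)^2/2\le\xi\tau/7$.
\item It has $w_v\le\Lambda_1$ and a neighbor in $S\cup H$. Fix clocks for which $P(v,S)\le2\tau$ for all $v$. Then each $v\in S$ with $w_v\le\Lambda_1$ has such a neighbor with probability at most $3\tau\Lambda_1$. So the expected share is at most $6\tau^2\Lambda_1\le3\xi\tau/16$.
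\end{itemize}
Lemma~\ref{lem:conc} applies to each kind; for the third, every edge affects at most two nodes. The four bounds, including the one for $H$, sum to less than $0.6\,\xi\tau$. Hence with probability $1-o(1)$ we have $P(u,D)\le\xi\tau$ for all $u$.

A clock rings once in $[0,\tau]$ and never in $(\tau,1]$ with probability $\tau/e$. Every light node with such a clock is in $A_1\cup D$. Lemma~\ref{lem:conc} therefore gives $P(u,A_1)\ge\tau/(2e)-\xi\tau-o(1)\ge\tau/8$. The bounds for $A_2$ and $A_3$ follow in the same way from $e^{-\tau}-e^{-1}\ge1/2$ and $e^{-\tau}-e^{-3\tau}\ge\tau$.

Finally, $|Q\cap S|\le2\tau|Q|\le\gamma|Q|/2$ with probability $1-o(1)$, and $|Q\cap H|\le\gamma|Q|/2$.
\end{proof}

From here until Section~\ref{sec:finish}, fix a good environment in which every clock rings infinitely often, and fix a real number $y$. All estimates will be uniform in $\env$, $y$ and the parameter $\theta$ below. For $u\in W$ put
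\[
\lambda_u=\begin{cases}\tau w_u&\text{if }u\in L,\\ \tau^2w_u&\text{if }u\in Z,\end{cases}
\qquad\qquad \mu_u=2\xi\lambda_u .
\]

\begin{definition}[Reduced Model]
For $\theta\in[0,1]$, the \emph{reduced model} has node set $W$ and the following independent ingredients.
\begin{itemize}
\item Each pair $uv$ with an endpoint in $L$ is an edge with probability $p_{uv}$. There are no edges between seeds.
\item The signals have accuracy $\rho_0+\gamma\theta$.
\item The field is $h(u)=N_u^+-N_u^-$, where $N_u^+$ and $N_u^-$ are Poisson with means $\mu_u^+=(1-\theta)\mu_u$ and $\mu_u^-=\theta\mu_u$.
\end{itemize}
The process starts at time $\tau$, with each seed showing its own signal and $L$ uncolored. It uses the ring times in $\env$.
\end{definition}

Let $f$ be the indicator that at least $y$ nodes of $Q\cap W$ end red in the reduced model, and let $\varphi(\theta)=\E f$.

\begin{lemma}\label{lem:sandwich}
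We have $\Pr[\widetilde R\ge y+\gamma|Q|\mid\env]\le\varphi(0)$ and $\Pr[R\ge y\mid\env]\ge\varphi(1)$.
\end{lemma}

\begin{proof}
In the original process, $L$ is uncolored at time $\tau$. All neighbors of a seed lie in $L$, so at that time each seed shows its own signal. Let $m(u)$ be the number of neighbors of $u\in W$ in $D$. By Lemma~\ref{lem:compare}, from time $\tau$ on, the colors on $W$ lie between those of the processes on $G[W]$ with fields $-m$ and $m$.

Given $\env$, the graph $G[W]$ is distributed as in the reduced model. The $m(u)$ are independent of it, of the signals, and of each other. For a seed, $m(u)=0$. For $u\in L$, the count $m(u)$ is a sum of independent Bernoulli variables with parameters $p_{uv}\le\eps\Lambda\le1/2$. Each of these is stochastically dominated by a Poisson variable of mean $2p_{uv}$. By \eqref{eq:good}, $m(u)$ is thus dominated by a Poisson variable of mean $2\xi\tau w_u=\mu_u$. Both claims now follow from monotonicity and $|Q\cap D|\le\gamma|Q|$.
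\end{proof}

\subsection{Trading Signals for Phantom Neighbors}
\label{sec:trade}

We write $f(h)$ when we wish to vary the field and keep everything else fixed. Define
\[
\Delta_u=\Delta_u(h)=f(h+\one_u)-f(h-\one_u)\in\{0,1\},\qquad J_u=\E\Delta_u .
\]
A signal is \emph{pivotal} if reversing it changes $f$. Let $I=I(\theta)$ be the expected number of pivotal signals. Since $f$ is monotone in the signals, the Margulis--Russo formula shows that the derivative of $\E f$ in the accuracy is $I$. For a Poisson variable $N$ and a bounded function $g$, the derivative of $\E g(N)$ in the mean of $N$ is $\E[g(N+1)-g(N)]$. Therefore
\begin{equation}\label{eq:deriv}
\varphi'(\theta)=\gamma I-\sum_{u\in W}\mu_uJ_u .
\end{equation}
The following comparison of the two terms is the heart of the proof.

\begin{proposition}\label{prop:trade}
For all $\theta\in[0,1]$,
\[
\sum_{u\in W}\mu_uJ_u\le\frac\gamma2I+o(1),\qquad\text{and hence}\qquad\varphi'(\theta)\ge\frac\gamma2I-o(1).
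\]
\end{proposition}

We prove it by attaching pendant pairs with suitable clocks. A pair $(a,b)$ with $a,b\ne u$ \emph{fits} $u$ if either
\[
u\in L,\ a\in A_1,\ b\in A_2,\qquad\text{or}\qquad u\in Z,\ a\in A_3,\ b\in A_1 .
\]
In both cases $ua$ and $ab$ have an endpoint in $L$, so they are possible edges of the reduced model.

\begin{lemma}\label{lem:fit}
Suppose that $(a,b)$ fits $u$ and is pendant at $u$, and that $X(a)=X(b)=x$. Then $a$ has color $x$ at every ring of $u$ after time $\tau$, and both $a$ and $b$ end with color $x$.
\end{lemma}

\begin{proof}
If $u\in L$, then $a$ has color $x$ from time $\tau$ and does not ring again until after time $1$. Meanwhile $b$ rings and takes color $x$. If $u\in Z$, then $b$ has color $x$ from time $\tau$ until after time $1$. Node $a$ rings during $(\tau,3\tau]$ and takes color $x$, and $u$ does not ring in that interval. In both cases Claim~\ref{claim:pair} completes the proof.
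\end{proof}

Call a node $v$ \emph{idle} if it has no edges in the reduced model and $h(v)=0$. Let
\[
M_u=\sum_{(a,b)\text{ fits }u}p_{ua}p_{ab}\,\one\{a\text{ and }b\text{ are idle}\}.
\]

\begin{lemma}\label{lem:supply}
Except with negligible probability, $M_u\ge c_0\lambda_u$ for all $u\in W$.
\end{lemma}

\begin{proof}
A light node $v\in W$ is idle with probability at least $e^{-2w_v-\mu_v}\ge\iota$. Each edge affects the idleness of two nodes, so Lemma~\ref{lem:conc} applies. Together with \eqref{eq:good}, it shows that except with negligible probability, the idle nodes of $A_1$, $A_2$ and $A_3$ have shares at least $\iota\tau/16$, $\iota/16$ and $\iota\tau/16$ for every node. Excluding $b=u$ removes a share of at most $\eps$. Summing first over $b$ and then over $a$, we get
\[
M_u\ge w_u\frac{\iota\tau}{16}\cdot w_*\Big(\frac\iota{16}-\eps\Big)\quad(u\in L),\qquad
M_u\ge w_u\frac{\iota\tau}{16}\cdot w_*\Big(\frac{\iota\tau}{16}-\eps\Big)\quad(u\in Z).
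\]
Both bounds are at least $c_0\lambda_u$ for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trade}]
Let $(a,b)$ fit $u$. Let $\mathcal F_{uab}$ be the event that $(a,b)$ is pendant at $u$ and that $f$ takes different values when $(X(a),X(b))$ is set to $(+1,+1)$ and to $(-1,-1)$. This event does not depend on the actual signals of $a$ and $b$.

Take a configuration in which $a$ and $b$ are idle and $\Delta_u=1$. Add the edges $ua$ and $ab$, and set both signals to $x$. By Lemma~\ref{lem:fit}, all other nodes now behave exactly as they did in the original configuration with field $h+x\one_u$. Moreover, $a$ and $b$ end with color $x$, which can only move the red count in the direction of $x$. So $f=1$ when $x=+1$, and $f=0$ when $x=-1$. Adding the two edges therefore maps such configurations into $\mathcal F_{uab}$. The map is injective and multiplies probabilities by at least $p_{ua}p_{ab}$, so
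\[
\Pr[\mathcal F_{uab}]\ge p_{ua}p_{ab}\Pr[a\text{ and }b\text{ are idle},\ \Delta_u=1].
\]

On $\mathcal F_{uab}$, one of the signals $X(a),X(b)$ is pivotal for some value of the other. That value has probability at least $1/2-\delta$. Hence
\[
\sum_{v\in\{a,b\}}\Pr[(a,b)\text{ is pendant at }u,\ X(v)\text{ is pivotal}]\ge(1/2-\delta)\Pr[\mathcal F_{uab}].
\]
We sum this over all $u$ and all pairs that fit $u$. In any configuration, a given node $v$ is counted on the left for at most two triples $(u,a,b)$. Indeed, $a$ must be $v$ if $v$ has degree two, and must be the neighbor of $v$ if $v$ has degree one; then $u$ and $b$ are the two neighbors of $a$. Using Lemma~\ref{lem:supply}, we obtain
\[
2I\ge(1/2-\delta)\sum_u\E[\Delta_uM_u]\ge(1/2-\delta)\,c_0\sum_u\lambda_uJ_u-o(1).
\]
Since $\mu_u=2\xi\lambda_u$ and $\xi=\gamma c_0(1/2-\delta)/8$, this is the first inequality. The second follows from \eqref{eq:deriv}.
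\end{proof}

\subsection{A Sharp Threshold}
\label{sec:sharp}

We view $f$ as a function of independent coordinates: the possible edges, the signals, and the values $h(u)$. Truncating each $h(u)$ to $[-n,n]$ does not change $f$, so every coordinate may be taken to have a finite range.

We work with $\theta\in[1/3,2/3]$, where phantom neighbors of both colors are plentiful. Put $\sigma=2\xi\tau^2/3$. Then for all $u,v\in W$,
\begin{equation}\label{eq:noise}
\mu_v^\pm\ge\sigma w_v,\qquad\text{and so}\qquad p_{uv}/\mu_v^\pm\le\eps/\sigma .
\end{equation}

\subsubsection{Bounding the total influence}

\begin{lemma}\label{lem:influence}
There is a constant $K_0$ such that $\sum_i\Inf_i(f)\le K_0(I+1)$ for all $\theta\in[1/3,2/3]$.
\end{lemma}

\begin{proof}
The signals contribute at most $I/4$. The Poisson Poincar\'e inequality states that $\Var g(N)\le\E N\cdot\E(g(N+1)-g(N))^2$. Applying it to $N_u^+$ and $N_u^-$ shows that $h(u)$ contributes at most $\mu_uJ_u$.

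Now consider a possible edge $e=uv$. By Lemma~\ref{lem:compare}, the values of $f$ with and without $e$ both lie between $f(h-\one_u-\one_v)$ and $f(h+\one_u+\one_v)$, evaluated without $e$. The difference of these two bounds is $\Delta_u(h+\one_v)+\Delta_v(h-\one_u)$. Consequently
\begin{align*}
\Inf_e(f)&=p_{uv}\Pr[e\text{ is absent and adding it changes }f]\\
&\le p_{uv}\,\E[\Delta_u(h+\one_v)+\Delta_v(h-\one_u)]
=p_{uv}\,\E\Big[\Delta_u\frac{N_v^+}{\mu_v^+}+\Delta_v\frac{N_u^-}{\mu_u^-}\Big].
\end{align*}
The last step uses the identity $\E g(N+1)=\E[Ng(N)]/\E N$ for a Poisson variable $N$. Summing over the edges gives
\[
\sum_e\Inf_e(f)\le\sum_{u\in W}\E[\Delta_u(F_u^++F_u^-)],\qquad\text{where}\quad F_u^\pm=\sum_{v\in W}\frac{p_{uv}N_v^\pm}{\mu_v^\pm}.
\]

Let $s=\sigma/\eps$, so that $s=\omega(\log n)$. By \eqref{eq:noise} and the inequality $e^x-1\le2x$ on $[0,1]$,
\[
\E e^{sF_u^\pm}=\exp\Big(\sum_{v\in W}\mu_v^\pm\big(e^{sp_{uv}/\mu_v^\pm}-1\big)\Big)\le e^{2sw_u}\le e^{2s\Lambda}.
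\]
It follows that $\E(F_u^\pm-3\Lambda)_+\le s^{-1}e^{-s\Lambda}$, which is negligible. The edges therefore contribute at most
\[
6\Lambda\sum_uJ_u+o(1)\le\frac{6\Lambda}{\sigma w_*}\sum_u\mu_uJ_u+o(1).
\]
Proposition~\ref{prop:trade} bounds $\sum_u\mu_uJ_u$ by $\gamma I/2+o(1)$, which completes the proof.
\end{proof}

\subsubsection{Bounding the effect of a few coordinates}

\begin{lemma}\label{lem:noboost}
Fix $k$. Uniformly over $\theta\in[1/3,2/3]$, over sets $T$ of at most $k$ coordinates, and over their values $x_T$, we have $\E[f\mid x_T]-\E f=o(1)$.
\end{lemma}

\begin{proof}
Let $U$ be the set of at most $2k$ nodes involved in the coordinates of $T$. For a field $g$ on $W\setminus U$, let $R^\circ(g)$ be the final number of red nodes of $Q$ in the reduced process with $U$ deleted and with field $g$. For $v\in W\setminus U$, let $m(v)$ be the number of neighbors of $v$ in $U$. By Lemma~\ref{lem:compare}, the final number of red nodes of $Q\cap W$ lies between $R^\circ(h-m)$ and $R^\circ(h+m)+2k$. These two quantities do not depend on the coordinates in $T$.

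We claim that on $W\setminus U$, the laws of $h+m$ and $h-m$ are within $o(1)$ of the law of $h$ in total variation. Consider the contribution of one node $u\in U$ to $h+m$. It adds to each $N_v^+$ an independent Bernoulli variable with some parameter $r_v\le p_{uv}$. The new law of $(N_v^+)_v$ has density $\prod_v(1-r_v+r_vN_v^+/\mu_v^+)$ with respect to the old one. This density has mean one, and by \eqref{eq:noise} its second moment is
\[
\prod_v\big(1+r_v^2/\mu_v^+\big)\le e^{\eps\Lambda/\sigma}=1+o(1).
\]
So the total variation distance is $o(1)$. The nodes of $U$ contribute independently, and the triangle inequality gives the claim for $h+m$. The argument for $h-m$ is the same, with $N_v^-$ in place of $N_v^+$.

The pair $(h,m)$ is independent of the edges and signals inside $W\setminus U$. Hence, for every $x_T$,
\[
\Pr[R^\circ(h)\ge y]-o(1)\le\E[f\mid x_T]\le\Pr[R^\circ(h)\ge y-2k]+o(1).
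\]
Averaging over $x_T$ places $\E f$ in the same interval.

It remains to show that $\Pr[y-2k\le R^\circ(h)<y]=o(1)$. The set $(Q\cap W)\setminus U$ has at least $(1-\gamma)|Q|-2k$ nodes. After $U$ is deleted, each of them is idle with probability at least $e^{-3\Lambda}$. By Lemma~\ref{lem:conc} with equal weights, the number $\ell$ of idle ones is $\Omega(|Q|)$ with probability $1-o(1)$. An idle node ends with its own signal and affects nobody. Given everything except these $\ell$ signals, $R^\circ(h)$ is thus a constant plus a binomial variable with $\ell$ trials and success probability in $[1/2,1/2+\delta]$. It takes any given value with probability $O(\ell^{-1/2})$.
\end{proof}

\begin{proposition}\label{prop:sharp}
Fix $\alpha\in(0,1/2)$. For all large $n$, every good environment and every $y$, if $\varphi(0)\ge\alpha$ then $\varphi(1)\ge1-\alpha$.
\end{proposition}

\begin{proof}
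Suppose that $\varphi(0)\ge\alpha$ and $\varphi(1)<1-\alpha$. By Proposition~\ref{prop:trade} we have $\varphi'\ge-o(1)$, so $\varphi$ stays in $[\alpha/2,1-\alpha/2]$. Thus $\Var f\ge\alpha/4$ for every $\theta$. The same proposition gives $\int_0^1I(\theta)\,d\theta\le(2+o(1))/\gamma$, so some $\theta\in[1/3,2/3]$ has $I(\theta)\le7/\gamma$.

At this $\theta$, Lemma~\ref{lem:influence} bounds the total influence of $f$ by a constant. Theorem~\ref{thm:bourgain} then provides constants $k$ and $\beta>0$, and a restriction of at most $k$ coordinates that changes $\E f$ by at least $\beta$. For large $n$ this contradicts Lemma~\ref{lem:noboost}.
\end{proof}

\subsection{Completing the Proofs}
\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:mnt}, applied for each graph and each choice of ring times, gives $\E[\widetilde R\mid\env]\ge\rho_0|Q|$. Fix a good environment and take $y=\E[\widetilde R\mid\env]-2\gamma|Q|$, which is positive or at least satisfies $y+\gamma|Q|>0$. Since $\widetilde R\le|Q|$, we have
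\[
\E[\widetilde R\mid\env]\le y+\gamma|Q|+|Q|\cdot\Pr[\widetilde R\ge y+\gamma|Q|\mid\env].
\]
The probability on the right is therefore at least $\gamma$. By Lemma~\ref{lem:sandwich}, $\varphi(0)\ge\gamma$. Proposition~\ref{prop:sharp} holds for every $\alpha\le\gamma$, so $\varphi(1)=1-o(1)$. Now Lemmas~\ref{lem:good} and~\ref{lem:sandwich} show that with probability $1-o(1)$,
\begin{equation}\label{eq:final}
R\ge\E[\widetilde R\mid\env]-2\gamma|Q|.
\end{equation}
The right side is at least $(1/2+\delta-3\gamma)|Q|$, as required.
\end{proof}

The giant component depends on the edges, so we cannot simply take it as $Q$. Instead we subtract the small components from \eqref{eq:final}.

\begin{proof}[Proof of Corollary~\ref{cor:giant}]
Take $Q=V$ and $B=\emptyset$, and fix $k$. Call a node \emph{small} if its component has at most $k$ nodes. Let $N$ be the number of nodes that are not small. Let $Y$ and $\widetilde Y$ be the numbers of small nodes that end red at accuracies $\rho_1$ and $\rho_0$.

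Changing one edge, signal or clock changes each of $N$, $Y$ and $\widetilde Y$ by at most $2k$. By the Efron--Stein inequality, their variances are $O(n)$. Hence with probability $1-o(1)$, these variables and their conditional expectations given $\env$ are all within $o(n)$ of their means. Coupling the two sets of signals so that each differs with probability $\gamma$ gives $|\E Y-\E\widetilde Y|\le\gamma kn$. Theorem~\ref{thm:mnt}, applied to the nodes that are not small, gives
\[
\E[\widetilde R\mid\env]\ge\E[\widetilde Y\mid\env]+\rho_0\,\E[N\mid\env].
\]
Combining these facts with \eqref{eq:final}, with probability $1-o(1)$ we have
\[
R-Y\ge\rho_1N-(k+3)\gamma n-o(n).
\]
Since $\gamma$ is arbitrary, at least $\rho_1N-o(n)$ of the $N$ nodes that are not small end red.

For $c>1$, with high probability the giant component has $\Omega(n)$ nodes, and at most $\zeta_kn$ nodes outside it are not small, where $\zeta_k\to0$ as $k\to\infty$. Letting $k$ grow proves the corollary.
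\end{proof}

\section{Conclusion}

We have shown that sparse networks with independent, diffuse ties keep a correct majority all the way to termination. This holds for every signal quality and requires no expansion. The small stubborn groups that prevent consensus turn out to be the reason the proof works: they let private signals compete with every other source of randomness in the network.

Several questions remain open. Our argument does not cover networks whose degrees are prescribed exactly, such as the configuration model, or preferential attachment graphs with a fixed number of edges per arrival. When the minimum degree is at least three there are no pendant pairs, so a new idea seems necessary. We do not know whether $o(1/\log n)$ can be replaced by $o(1)$ in (D3). Finally, the proof neither identifies the limiting fraction of correct nodes nor gives a useful rate for the error probability. It would be interesting to know whether all but a small fraction of the nodes take their final color within linearly many steps.

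\begin{thebibliography}{99}

\bibitem{AG} M.~Aizenman and G.~Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. \emph{J. Stat. Phys.} 63, 1991.

\bibitem{BIMW} M.~Bahrani, N.~Immorlica, D.~Mohan and S.~M. Weinberg. Asynchronous majority dynamics in preferential attachment trees. \emph{ICALP}, 2020. arXiv:1907.05823.

\bibitem{Banerjee} A.~Banerjee. A simple model of herd behavior. \emph{Quart. J. Econ.} 107, 1992.

\bibitem{BCOTT} I.~Benjamini, S.-O. Chan, R.~O'Donnell, O.~Tamuz and L.-Y. Tan. Convergence, unanimity and disagreement in majority dynamics on unimodular graphs and random graphs. \emph{Stochastic Process. Appl.} 126, 2016.

\bibitem{BHW} S.~Bikhchandani, D.~Hirshleifer and I.~Welch. A theory of fads, fashion, custom, and cultural change as informational cascades. \emph{J. Polit. Econ.} 100, 1992.

\bibitem{Bourgain} J.~Bourgain. On sharp thresholds of monotone properties. Appendix to \cite{Friedgut}.

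\bibitem{CL} F.~Chung and L.~Lu. Connected components in random graphs with given expected degree sequences. \emph{Ann. Comb.} 6, 2002.

\bibitem{FILW} M.~Feldman, N.~Immorlica, B.~Lucier and S.~M. Weinberg. Reaching consensus via non-Bayesian asynchronous learning in social networks. \emph{APPROX/RANDOM}, 2014. arXiv:1408.5192.

\bibitem{Finner} H.~Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.} 20, 1992.

\bibitem{Friedgut} E.~Friedgut. Sharp thresholds of graph properties, and the $k$-SAT problem. \emph{J. Amer. Math. Soc.} 12, 1999.

\bibitem{GLSS} D.~Gavinsky, S.~Lovett, M.~Saks and S.~Srinivasan. A tail bound for read-$k$ families of functions. \emph{Random Structures Algorithms} 47, 2015.

\bibitem{GS} G.~Goel and A.~Sah. Majority dynamics on sparse random graphs. arXiv:2609.14957, 2026.

\bibitem{GO} E.~Goles and J.~Olivos. Periodic behaviour of generalized threshold functions. \emph{Discrete Math.} 30, 1980.

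\bibitem{GJ} B.~Golub and M.~O. Jackson. Na\"ive learning in social networks and the wisdom of crowds. \emph{Amer. Econ. J.: Microeconomics} 2, 2010.

\bibitem{Kalai} G.~Kalai. Social indeterminacy. \emph{Econometrica} 72, 2004.

\bibitem{MP} D.~Mohan and P.~Pra{\l}at. Asynchronous majority dynamics on binomial random graphs. \emph{APPROX/RANDOM}, 2024. arXiv:2309.04691.

\bibitem{MNT} E.~Mossel, J.~Neeman and O.~Tamuz. Majority dynamics and aggregation of information in social networks. \emph{Auton. Agents Multi-Agent Syst.} 28, 2014. arXiv:1207.0893.

\bibitem{OD} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{TT} O.~Tamuz and R.~J. Tessler. Majority dynamics and the retention of information. \emph{Israel J. Math.} 206, 2015.

\bibitem{Zehmakan} A.~N. Zehmakan. Opinion forming in Erd\H{o}s--R\'enyi random graph and expanders. arXiv:1805.12172, 2018.

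\end{thebibliography}

\appendix
\section{Additional Dynamics}
\label{sec:other}

In the models of \cite{MNT,TT}, every node displays its signal from the start. Our argument applies to them too, and becomes simpler because there is no early phase.

Let each node start with color $X(v)$. A \emph{schedule} is a finite sequence of sets $V_1,\dots,V_t\subseteq V$, chosen independently of the network and the signals. In step $i$, the nodes of $V_i$ simultaneously adopt the majority color of their neighbors, keeping their current color in case of a tie. Taking every $V_i=V$ gives synchronous majority dynamics, and taking random singletons gives its asynchronous version.

\begin{theorem}\label{thm:other}
Let $G$, $\delta$, $\gamma$ and $Q$ be as in Theorem~\ref{thm:main}. With probability $1-o(1)$, at least $(1/2+\delta-\gamma)|Q|$ nodes of $Q$ are red at the end of the schedule. The $o(1)$ term is uniform over all schedules, of any length.
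\end{theorem}

Synchronous dynamics eventually has period at most two \cite{GO}. Since the length of the schedule is arbitrary, the theorem applies to both of the limiting states.

\begin{proof}
Fix the schedule, and again prove the bound with $3\gamma$ in place of $\gamma<\delta$. With a field, the update rule is $\sign(\sum_{u\sim v}C(u)+h(v)+C(v)/2)$. This rule is monotone, so Lemma~\ref{lem:compare} holds by the same induction. With no field it is also odd, so Theorem~\ref{thm:mnt} applies to the last color of each node.

Choose $\Lambda_0$, $\iota$, $c_0$ and $\xi$ as in Section~\ref{sec:reduce}. Choose $\Lambda\ge\Lambda_0$ so that $D=\{v:w_v>\Lambda\}$ satisfies $P(u,D)\le\xi$ for all $u$, and $|Q\cap D|\le\gamma|Q|$. There are no seeds and no random environment. Put $W=L=V\setminus D$, $\lambda_u=w_u$ and $\mu_u=2\xi w_u$. In the reduced model every node starts with its own signal, and $f$ refers to the colors at the end of the schedule. The Poisson domination in Lemma~\ref{lem:sandwich} is unchanged, so that lemma holds.

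Say that every pair of light nodes other than $u$ fits $u$. A pendant pair whose signals both equal $x$ starts with color $x$ and keeps it, by the computation in Claim~\ref{claim:pair}. This replaces Lemma~\ref{lem:fit}. Except with negligible probability, the idle light nodes have share at least $\iota/4$ for every node, so $M_u\ge w_u(\iota/4)\,w_*(\iota/4-\eps)\ge c_0\lambda_u$. This replaces Lemma~\ref{lem:supply}.

An idle node still keeps its own signal, and \eqref{eq:noise} holds with $\sigma=2\xi/3$. The proofs of Proposition~\ref{prop:trade}, Lemmas~\ref{lem:influence} and~\ref{lem:noboost}, Proposition~\ref{prop:sharp} and inequality \eqref{eq:final} use no other property of the dynamics, and none of their estimates depends on the schedule. They therefore apply as written.
\end{proof}

\end{document}
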